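\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\step}[2]{\par\smallskip\noindent #1.\ \textit{#2.}}

\begin{document}
\setlength\parindent{0pt}
\advance\parskip4pt

\title{The Complexity of Straight Line Triangle Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planar graph has a straight line triangle representation (SLTR) if it is the
skeleton of a dissection of a triangle into triangles. Aerts and Felsner
characterized these graphs by the existence of a good flat angle assignment and
asked whether they can be recognized in polynomial time. We show that the
problem is NP-complete, even for 3-connected graphs of bounded degree whose
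faces have length three or four.

More generally, we determine the complexity of drawing a 3-connected planar
graph so that every face is a convex polygon with exactly $k$, or with at most
$k$, corners. Both problems are NP-complete for $k=3,4,5$, and these are all the
values for which they are non-trivial. We also solve the problems in time
$2^{O(\sqrt n)}$, which is optimal under the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

In a convex drawing of a planar graph a face may have fewer corners than
vertices, because some of its angles may be of size $\pi$. This paper is about
the problem of deciding how few corners suffice. Aerts and Felsner~\cite{AF}
studied the extreme case, where all faces are triangles. Their main theorem says
that a selection of angles is the set of flat angles of such a drawing if and
only if it meets the obvious counting conditions and every outline cycle, other
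than that of a path, has three combinatorially convex corners. A given selection
can be tested in polynomial time. They left open whether a good selection can
also be \emph{found} in polynomial time, and pointed out the same difficulty for
drawings with convex quadrilaterals and with convex pentagons. In~\cite{AF2}
they gave a second characterization, by Schnyder labelings, and translated it
into a two-commodity flow problem. This yields a polynomial algorithm for graphs
with few Schnyder woods, but the number of Schnyder woods can be exponential. As
far as we know, the complexity of the problem has remained open. In the dual
setting, Duncan, Gansner, Hu, Kaufmann and Kobourov~\cite{DGHKK} showed that six
sides are always sufficient, and sometimes necessary, to represent a planar
graph by side contacts of polygons.

We fix the terminology. Graphs are simple. An \emph{angle} of a 2-connected
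plane graph is an incident pair $(v,f)$ of a vertex and a face. A
\emph{convex drawing} is a plane straight line drawing in which the boundary of
each face, the outer one included, is a convex polygon. An angle of size $\pi$
is \emph{flat}. If $(v,f)$ is not flat, then $v$ is a \emph{corner} of $f$. The
length of $f$ is denoted by $|f|$.

\begin{definition}[$k$-gon Representation]
A convex drawing is a \emph{$k$-gon representation} if every face has exactly
$k$ corners. It is a \emph{weak $k$-gon representation} if every face has at
most $k$ corners. For $k=3$ the two notions agree, and the drawing is a
\emph{straight line triangle representation} (SLTR).
\end{definition}

For 3-connected graphs only $k=3,4,5$ are of interest. By Euler's formula there
is a face of length at most five, so a $k$-gon representation with $k\ge6$ never
exists. A weak one always exists: Felsner's face-counting drawing is convex, its
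outer polygon is a triangle, and the vertices of each inner face lie on the
boundary of a triangle~\cite{F,BFM}, so no face has more than six corners.

We prove that all the remaining cases are NP-complete (Theorem~\ref{t:main}).
Unless $\mathrm{P}=\mathrm{NP}$, this answers the question of Aerts and Felsner
in the negative, for triangles as well as for quadrilaterals and pentagons. We
also show that the problems can be solved in time $2^{O(\sqrt n)}$ on graphs
with $n$ vertices, and not in time $2^{o(\sqrt n)}$ unless the Exponential Time
Hypothesis fails (Theorem~\ref{t:time}).

Section~\ref{s:flat} provides the tools for realizing a prescribed set of flat
angles. As in~\cite{AF}, they rest on discrete harmonic functions.
Section~\ref{s:hard} contains the reduction. In Section~\ref{s:alg} we apply the
tools once more, to obtain the algorithm.

\section{Conditions for Prescribed Flat Angles}\label{s:flat}

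Let $G$ be a 2-connected plane graph and let $A$ be a set of angles. We call $A$
\emph{realizable} if it is precisely the set of flat angles of a convex drawing
of $G$. With respect to $A$, the corners of a face $f$ are its vertices $v$ with
$(v,f)\notin A$. The corners of the outer face are the \emph{poles}. A
realizable set satisfies the following two conditions.
\begin{itemize}
\item[(A1)] Every face has at least three corners.
\item[(A2)] No pole has an angle in $A$, and a vertex with more than one angle
in $A$ has degree two.
\end{itemize}
Assume that they hold. The corners cut the boundary of a face into paths, its
\emph{sides}. A \emph{spanning triple} is a set of three vertices of an inner
face that is not contained in a side of this face. By (A1), the two ends of any
edge of an inner face belong to a spanning triple of the face. Likewise, a
corner and its two neighbors along the face form a spanning triple.

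Following~\cite{AF}, we define a digraph $D_A$ on the vertices of $G$. A pole
has no outgoing arc. A vertex with an angle in $A$ has arcs to the two neighbors
that bound this angle. Every other vertex has arcs to all its neighbors.

\begin{definition}[Trap]
A \emph{trap} is a pair $(U,Z)$ of disjoint vertex sets such that $U$ is
non-empty and contains no pole, $|Z|\le2$, and every arc that starts in $U$ ends
in $U\cup Z$. The trap \emph{contains} the subsets of $U\cup Z$.
\end{definition}

The next lemma is a variant of the stretching theorem of Aerts and
Felsner~\cite[Theorem~1 and Section~3]{AF} and of the directed Tutte theorem of
Haas et al.~\cite{H}. We prove it in the form that we need. The use of disjoint
paths to put generic harmonic functions in general position is due to Linial,
Lov\'asz and Wigderson~\cite{LLW}. We rely on the following theorem of
Floater~\cite{Fl}. \emph{Suppose that a piecewise linear map from a triangulated
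disc to the plane takes the boundary homeomorphically onto the boundary of a
convex polygon, takes no chord of the boundary cycle into the boundary of the
polygon, and takes each inner vertex to a convex combination, with positive
coefficients, of all its neighbors. Then the map is injective.}

\begin{lemma}\label{l:stretch}
If $A$ satisfies {\rm(A1)} and {\rm(A2)}, and no trap contains a spanning
triple, then $A$ is realizable.
\end{lemma}

\begin{proof}
We proceed in four steps.

\step{1}{Disjoint Paths}
Every spanning triple $X$ is joined to the poles by three vertex-disjoint
directed paths. Otherwise, by Menger's theorem, a set $Z$ of at most two
vertices meets all directed paths from $X$ to the poles. If $U$ is the set of
vertices reachable from $X\setminus Z$ in $D_A-Z$, then $(U,Z)$ is a trap
containing $X$. In particular, every vertex has a directed path to a pole.

\step{2}{Generic Weights}
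Place the poles, in their cyclic order, at the corners of a strictly convex
polygon $P$. Give the arcs weights $\lambda_{vu}\ge0$ with
$\sum_u\lambda_{vu}=1$ for each non-pole $v$, and consider the equations
\[
p_v=\sum_{u}\lambda_{vu}\,p_u\qquad\text{for all non-poles }v.
\]
By the maximum principle the system is non-singular whenever every vertex
reaches a pole along arcs of positive weight. The signed area of a spanning
triple $X$ in the solution is a rational function of $\lambda$. Extend the three
paths of Step~1 to a spanning forest directed towards the poles, and give weight
one to its arcs and weight zero to the others. Then $X$ is mapped to three
different poles, so the rational function is not identically zero. Hence we can
fix positive weights for which no spanning triple is collinear.

\step{3}{A Plane Drawing}
Add a vertex in each inner face $f$ and join it to all vertices of~$f$. This
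gives a triangulated disc $T$. By Step~2 the vertices of $f$ are not collinear
and its edges have positive length. So we can choose, as the equation of the new
vertex, a positive convex combination of the vertices of $f$ that lies on none
of the lines spanned by the edges of $f$. Now no triangle of $T$ is degenerate.

The equations map each side of the outer face strictly monotonically onto a side
of $P$. No chord of the outer cycle has both ends on one side. Indeed, such a
chord would cut off a disc, and the vertices of this disc would form a trap with
the ends of the chord as $Z$. This trap would contain a whole inner face.

For each inner vertex of $T$ replace the right hand side of its equation by
$1-\varepsilon$ times this expression plus $\varepsilon$ times the barycenter of
its neighbors in $T$. For $0<\varepsilon<1$ the solution is a plane drawing, by
Floater's theorem. As $\varepsilon\to0$ these drawings converge to our solution.
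Its triangles are non-degenerate, so they are consistently oriented, and their
angles sum to $2\pi$ at each inner vertex. The piecewise linear map is thus a
local homeomorphism on the interior of the disc. Since the boundary winds once
around $P$, a generic point of $P$ is covered exactly once. It follows that the
map is injective.

\step{4}{The Angles}
Each inner vertex of $G$ is a convex combination of neighbors in $G$, and $P$ is
convex. Hence no inner angle exceeds $\pi$, and the drawing of $G$ is convex.
The equations make the angles in $A$ flat. An inner angle outside $A$ is not
flat, because it is formed by a spanning triple. The outer angles at the poles
are not flat by the choice of $P$.
\end{proof}

Our first use of the lemma is to express realizability by a linear program of
linear size. An \emph{angle function} for $A$ assigns a real number $\theta$ to
each angle so that:
\begin{itemize}
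\item[(W1)] $\theta=\pi$ on $A$, $0<\theta<\pi$ on the other inner angles, and
$\pi<\theta<2\pi$ on the other outer angles;
\item[(W2)] the sum of $\theta$ around each vertex is $2\pi$;
\item[(W3)] the sum of $\pi-\theta$ is $2\pi$ for each inner face and $-2\pi$
for the outer face.
\end{itemize}

\begin{proposition}\label{p:angles}
A set $A$ is realizable if and only if it has an angle function.
\end{proposition}

\begin{proof}
The angles of a convex drawing form an angle function. Conversely, let $\theta$
be an angle function. Conditions (A1) and (A2) are immediate. Suppose that a
trap $(U,Z)$ contains a spanning triple $X$ of a face $f$.

Draw $f$ alone as a convex polygon with the angles $\theta$, for instance with
all sides tangent to a circle. In this polygon $X$ spans a non-degenerate
triangle. Put a new vertex $o$ inside the triangle and join it to $X$. The
resulting plane graph inherits positive angles that satisfy (W2) and (W3). These
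two conditions pass to every connected subgraph with at least one edge, if
merged angles are added and faces are read along their boundary walks. Indeed,
deleting an edge of a cycle merges two faces and decreases the total of their
sums by $2\pi$, while deleting a leaf does not change the sum of its face.

Take the three edges at $o$ and the edges underlying the arcs that start in $U$.
Let $K$ be the component of $o$ in this subgraph. At $o$ and at the vertices of
$U$, no angle of $K$ exceeds $\pi$. A vertex of $Z$ has at most one angle
exceeding $\pi$. This angle is at most $2\pi$, with equality only at a leaf. But
the sum of $\theta-\pi$ over the outer face of $K$ is $2\pi$. Hence $Z$ consists
of two leaves on the outer face of $K$, and all other outer angles of $K$ are
equal to $\pi$.

Start at one of these leaves. Its edge has the outer face on both sides. So the
next vertex is either the other leaf, or it has two outer angles of size $\pi$
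and therefore degree two. Continuing in this way we find that $K$ is a path,
although $o$ has degree three. This contradiction shows that
Lemma~\ref{l:stretch} applies.
\end{proof}

Our second use of the lemma allows us to draw only the essential part of a
graph. Let $H$ be a connected plane graph whose outer boundary is a cycle, and
let each inner face be declared \emph{open} or \emph{closed}. The
\emph{filling} $H^+$ is obtained by triangulating each open face as follows. Let
$v_1,\dots,v_\ell$ be its boundary walk. Insert two nested cycles
$a_1,\dots,a_{2\ell}$ and $a'_1,\dots,a'_{2\ell}$. Join $v_i$ to
$a_{2i-1},a_{2i},a_{2i+1}$, join $a'_j$ to $a_j,a_{j+1}$, and triangulate the
inner cycle by a zigzag path. The graph $H^+$ is simple. The new vertices of a
face induce a 3-connected graph, as they span an antiprism, and each $v_i$ has
at least three neighbors among them. Filling increases the size and the maximum
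degree by at most a constant factor.

\begin{lemma}\label{l:fill}
Let $\Gamma$ be a plane straight line drawing of $H$ in which the outer polygon
is strictly convex and the closed faces are convex polygons. Let $A$ be the set
of flat angles of $\Gamma$ in the closed faces. Then $A$ is realizable in $H^+$.
\end{lemma}

\begin{proof}
All faces of $H^+$ are bounded by cycles, so $H^+$ is 2-connected, and (A1) and
(A2) hold. A spanning triple either contains a new vertex or is not collinear in
$\Gamma$. By Lemma~\ref{l:stretch} it suffices to show that every trap $(U,Z)$
consists of vertices of $H$ that are collinear in $\Gamma$. Let
$S=(U\cup Z)\cap V(H)$, viewed as a set of points of $\Gamma$.

If $U$ contains a new vertex of an open face $h$, then by 3-connectivity it
contains all new vertices of $h$ that are not in $Z$. Each vertex on the
boundary of $h$ is an out-neighbor of one of them. So in this case $S$ contains
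all boundary vertices of $h$.

We claim that no $u\in U\cap V(H)$ is an extreme point of the convex hull of
$S$. If $u$ has an angle in $A$, it lies between its two out-neighbors.
Otherwise all its neighbors are in $U\cup Z$, and the claim is clear unless
$\Gamma$ has an angle larger than $\pi$ at $u$. Such an angle belongs to an open
face~$h$. One of the three new neighbors of $u$ in this angle is in $U$, so $S$
contains the boundary vertices of $h$. As $h$ is bounded and has a reflex angle
at $u$, the point $u$ is interior to their convex hull.

Thus all extreme points belong to $Z$, and $S$ lies on a line. Then $S$ does not
contain the boundary of an open face, so $U$ contains no new vertex. Hence $U$
is a non-empty set of non-extreme points of $S$. There must be two extreme
points, which gives $Z\subseteq S$, as required.
\end{proof}

\section{Hardness of Recognition}\label{s:hard}

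Throughout this section $k\in\{3,4,5\}$ is fixed. The reduction rests on two
facts. A vertex of degree at least three has at most one flat angle; this
transports information along chains of faces. A simple polygon has at least
three angles smaller than $\pi$; this tests the clauses. We begin with a gadget
that forces a vertex to be a corner of a given face.

\begin{lemma}\label{l:cap}
There is a cubic plane graph $Q_k$, with outer cycle $b,c,b',w$ and with $\nu$
inner vertices, that has the following properties.
\begin{itemize}
\item[\rm(Q1)] The sum of $\max(0,|f|-k)$ over the inner faces is $\nu+1$.
\item[\rm(Q2)] Every placement of $c$ in the interior of a triangle $bb'w$
extends to a plane straight line drawing of $Q_k$ in which all inner faces are
convex, and those of length greater than three have exactly $k$ corners.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to prove (Q2) for one placement. Any two placements are related by a
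projective map that takes one closed triangle onto the other.

Let $Q_3$ be the cube, where $\bar v$ denotes the inner neighbor of the outer
vertex $v$. Put
\[
\begin{array}{llll}
b=(0,0),& c=(12,6),& b'=(24,0),& w=(12,24),\\[2pt]
\bar b=(12,12),& \bar c=(16,8),& \bar b'=(18,6),& \bar w=(15,15).
\end{array}
\]
The five inner faces are drawn as triangles, see Figure~\ref{f:link}. The vertex
$c$ and each inner vertex have one flat angle.

To \emph{cut} a face at a corner that is an inner vertex, subdivide the two
edges of the face at this corner and join the two new vertices by a segment.
This splits off a triangle, and the rest of the face gains one corner. The new
vertices are flat in the faces on the other side of the subdivided edges. The
corners of all other faces are unchanged, and every vertex that had a flat angle
still has one.

For $k=4,5$ we cut in two rounds. In the first round each of the five faces is
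cut $k-3$ times in succession. This is possible since each of them always has an
inner vertex as a corner. Every triangle split off in this round has two corners
that were created together with it. In the second round we cut it at $k-3\le2$
of these two corners. The cuts of the second round take place at pairwise
different vertices, so we can make the triangles that they split off pairwise
disjoint. These triangles are faces of length three, and all other inner faces
have exactly $k$ corners. This proves (Q2). The sum in (Q1) counts the flat
angles of the drawing, and there is one at $c$ and one at each inner vertex.
\end{proof}

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=0.16]
\draw[fill=black!10] (0,0)--(12,6)--(24,0)--(12,24)--cycle;
\draw (0,0)--(15,15) (12,6)--(16,8) (24,0)--(12,12) (12,24)--(18,6);
\foreach \x/\y in {0/0,12/6,24/0,12/24,12/12,16/8,18/6,15/15}
  \fill (\x,\y) circle (0.35);
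\node[left] at (0,0) {$b$}; \node[below] at (12,6) {$c$};
\node[right] at (24,0) {$b'$}; \node[above] at (12,24) {$w$};
\end{tikzpicture}\qquad
\begin{tikzpicture}
\draw[fill=black!10] (0,0)--(5,0.6)--(5,0)--(5.8,1.7)--cycle;
\draw[fill=black!10] (0,0)--(5,-0.6)--(5,0)--(5.8,-1.7)--cycle;
\foreach \x/\y in {0/0,5/0,5/0.6,5/-0.6,5.8/1.7,5.8/-1.7}
  \fill (\x,\y) circle (0.056);
\node[left] at (0,0) {$b_1$}; \node[right] at (5.1,0) {$b_2$};
\node[above] at (4.9,0.6) {$c_1$}; \node[below] at (4.9,-0.6) {$c_2$};
\node at (3.9,0) {\small core};
\end{tikzpicture}
\caption{\small The graph $Q_3$, and a link for $k=3$ that claims $b_2$. The
caps are shaded.}\label{f:link}
\end{figure}

\begin{definition}[Link]
A \emph{link} consists of a face $b_1c_1b_2c_2\dots b_{k-1}c_{k-1}$, its
\emph{core}, and of $k-1$ copies of $Q_k$, its \emph{caps}. The $i$-th cap is
glued to the outside of the core by identifying the path $b,c,b'$ with
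$b_i,c_i,b_{i+1}$, where $b_k=b_1$. The \emph{ends} of the link are $b_1$ and
$b_2$. In a drawing, the link \emph{claims} an end if this end is flat in the
core.
\end{definition}

\begin{lemma}\label{l:claim}
Suppose that a graph of minimum degree at least three contains a link, whose
faces of length three may have been subdivided further. In a weak $k$-gon
representation whose outer face does not lie in the link, the link claims at
least one of its ends.
\end{lemma}

\begin{proof}
The core is convex, so the quadrilateral bounding the $i$-th cap has an inner
angle of size at least $\pi$ at $c_i$. Its other three angles are therefore
smaller than $\pi$. By (Q1) the cap contains at least $\nu+1$ flat angles at
vertices of $Q_k$, and at most $\nu$ of them are at inner vertices. Hence $c_i$
is flat in the cap, and so it is a corner of the core. This accounts for $k-1$
corners of the core. At most one of the ends can be a further corner.
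\end{proof}

We will design a plane graph in which some edges, the \emph{link edges}, stand
for links. Each of them is then replaced by a link with the same ends, embedded
in an arbitrary but fixed way. In a plane straight line drawing, call a
direction of the link edges \emph{feasible} if:
\begin{itemize}
\item[(L1)] every vertex is the head of at most one link edge;
\item[(L2)] the angles to the left and to the right of a link edge at its head
sum to more than $\pi$.
\end{itemize}
Condition (L2) always holds at a head of degree at most two.

\begin{lemma}\label{l:draw}
In a plane straight line drawing, the link edges can be replaced by drawings of
links with convex faces, without moving any vertex or creating a crossing. If
there is a feasible direction, this can be done so that all faces of the links
of length greater than three have exactly $k$ corners.
\end{lemma}

\begin{proof}
Suppose that a feasible direction is given, and treat the link edges one at a
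time. By (L2) there is a short segment through the head whose two halves point
into the two angles next to the edge. Together with the tail it spans a thin
triangle that meets the rest of the drawing only in the head and the tail. Bend
one of the long sides slightly outwards to create $k-3$ more corners, choosing
the side according to the embedding of the link. The corners other than the tail
become $c_1,\dots,c_{k-1}$, and each $b_i$ with $3\le i\le k-1$ is put at the
midpoint of $c_{i-1}c_i$. The core is now a convex $k$-gon in which the head is
flat.

Place the vertex $w$ of the $i$-th cap very close to $c_i$, so that $c_i$ is
interior to the triangle $b_ib_{i+1}w$, and apply (Q2). At its tail the link
occupies an arbitrarily small angle around the original edge. By (L1), this
ensures that (L2) remains true for the edges still to be treated.

If no feasible direction is given, draw each core as a thin strictly convex
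polygon around its edge and add the caps in the same way.
\end{proof}

For $k=4,5$ we also have to get rid of the faces of length three.

\begin{lemma}\label{l:dissect}
For $k=4,5$ a triangle can be dissected into convex polygons with exactly $k$
corners, so that no corner lies in the interior of a side of the triangle.
\end{lemma}

\begin{proof}
Take a cube if $k=4$ and a regular dodecahedron if $k=5$. Project it from a
vertex onto the triangle spanned by the three neighbors of this vertex. The
faces that miss the vertex give a dissection of the triangle into convex
$k$-gons, which however has corners on the sides. Now place three thin convex
$k$-gons inside the given triangle, each having one side of the triangle as a
side. Triangulate the remaining polygon, and put an affine image of the first
dissection into each of its triangles.
\end{proof}

We reduce from \textsc{Planar Monotone Rectilinear 3-Sat}, which de Berg and
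Khosravi~\cite{BK} proved to be NP-complete. An instance is a formula in
conjunctive normal form together with a crossing-free layout. Each clause has at
most three literals, which are all positive or all negative. The variables are
disjoint intervals of the $x$-axis. Positive clauses are horizontal segments
above the axis, and negative clauses are horizontal segments below it. Each
occurrence of a variable is a vertical segment, a \emph{leg}, from the clause to
the variable.

We are ready for the main result.

\begin{theorem}\label{t:main}
For each $k\in\{3,4,5\}$ it is NP-complete to decide whether a 3-connected
planar graph has a $k$-gon representation, and also whether it has a weak
$k$-gon representation. This holds whether or not the outer face and its corners
are prescribed, and even if the degrees and the face lengths are bounded by a
constant. For SLTRs it holds even if, in addition, all faces have length three
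or four.
\end{theorem}

\begin{proof}
A certificate consists of the outer face and the set $A$ of flat angles. By
Proposition~\ref{p:angles} it can be checked by linear programming, so the
problems are in NP.

Given a formula $\varphi$, we construct in polynomial time a 3-connected plane
graph $G$ with an outer face of length $k$ and with the following two
properties. If $\varphi$ is satisfiable, then $G$ has a $k$-gon representation
with this outer face. If $G$ has a weak $k$-gon representation with any outer
face, then $\varphi$ is satisfiable. This proves hardness for all the variants
at once.

We may assume that $\varphi$ consists of two copies of a formula, on disjoint
sets of variables and laid out side by side. We may also assume that all
coordinates of the layout are multiples of $10$, and that the legs end at
interior points of the intervals.

\step{1}{The Skeleton}
For a clause with legs at the abscissae $\xi_1<\dots<\xi_j$ take a
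\emph{clause cycle}
\[
p,\ l_1,v_1,r_1,z_1,\ \dots,\ l_j,v_j,r_j,z_j,\ q
\]
of ordinary edges, where the edge $pq$ faces away from the $x$-axis. For each
leg add the following, see Figure~\ref{f:clause}.
\begin{itemize}
\item Outside the cycle, a path $l_i,d_{i,1},\dots,d_{i,k-3},u_i,r_i$ of
ordinary edges. Together with $v_i$ it bounds a face of length $k+1$, the
\emph{gate}. The \emph{ends} of the gate are $u_i$ and $v_i$.
\item Inside the cycle, a vertex $m_i$ with link edges $v_im_i$ and $m_iz_i$.
\item A \emph{pin} at each vertex of the gate that is not an end. A pin at $a$
is a triangle of link edges formed by $a$ and two new vertices. The pins at
$l_i$ and $r_i$ lie inside the clause cycle. The other pins lie outside the
gate.
\end{itemize}
For a variable with interval $[\alpha,\beta]$ take a vertex $t=(\alpha,0)$, its
\emph{tip}. Two paths of link edges start at the tip. They go to
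$(\alpha+1,\pm1)$ and then horizontally to $(\beta,\pm1)$. Wherever one of them
meets a leg, at abscissa $\xi_i$, remove the part between $\xi_i+1$ and
$\xi_i+3$. The two loose ends become vertices. Join the left one to $u_i$ and
the right one to $z_i$ by link edges.

Thus every variable has an upper and a lower \emph{branch}. A branch is a chain
of link edges and gates that starts at the tip, and in which consecutive members
share an end. At each of its legs it passes through $u_i,v_i,m_i,z_i$ in this
order. The upper branch represents the positive literal, and the lower branch
represents the negative literal.

Finally, join each vertex $(\beta,1)$ to the next tip, if there is one. Surround
everything by a strictly convex $k$-gon with a vertex on the $x$-axis to the
left of the layout, and join this vertex to the first tip. These last edges are
ordinary. The resulting connected plane graph is the \emph{skeleton}.

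\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=0.95]
\draw (0,0)--(1.5,2)--(9.5,2)--(11,0)--cycle;
\fill (0,0) circle (0.06) (11,0) circle (0.06);
\node[left] at (0,0) {$p$}; \node[right] at (11,0) {$q$};
\foreach \s/\n in {0/1,5/2}{
\begin{scope}[shift={(\s,0)}]
\draw[fill=black!10] (1.5,2)--(3.5,2)--(2.5,3)--cycle;
\draw[line width=1.5pt] (1,3.8)--(2.5,3.8)--(2.5,3);
\draw[line width=1.5pt] (2.5,2)--(3.5,0.7)--(4.5,2)--(4.5,3.8)--(5.3,3.8);
\draw[line width=1.5pt] (1.5,2)--(1.4,1.5)--(1.8,1.5)--cycle;
\draw[line width=1.5pt] (3.5,2)--(3.3,1.5)--(3.7,1.5)--cycle;
\foreach \x/\y in {1.5/2,2.5/2,3.5/2,4.5/2,2.5/3,3.5/0.7,2.5/3.8,4.5/3.8}
  \fill (\x,\y) circle (0.07);
\node[above left] at (1.5,2) {$l_{\n}$}; \node[above] at (2.5,2) {$v_{\n}$};
\node[above right] at (3.4,2) {$r_{\n}$}; \node[above right] at (4.5,2) {$z_{\n}$};
\node[right] at (2.5,3.1) {$u_{\n}$}; \node[below] at (3.5,0.7) {$m_{\n}$};
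\end{scope}}
\end{tikzpicture}
\caption{\small A sketch of the skeleton at a negative clause with two legs, for
$k=3$. Link edges are bold and gates are shaded.}\label{f:clause}
\end{figure}

\step{2}{The Graph}
Replace the link edges by links to obtain a plane graph $H$. Declare the gates,
the cores and the faces of the caps closed, and all other inner faces open. For
$k=3$ let $G=H^+$. For $k=4,5$ let $G$ be obtained from $H^+$ by inserting a
fixed dissection from Lemma~\ref{l:dissect} into every face of length three; the
vertices of the dissection are the corners of its pieces.

The size of $G$ is linear in the number of variables and clauses. Its degrees
and face lengths are bounded, and for $k=3$ all faces have length three or four.
The minimum degree is at least three, because the vertices of $H$ of smaller
degree lie on open faces.

\step{3}{Drawings of the Skeleton}
Suppose that the legs are labeled true or false, so that every clause has a true
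leg. We draw the skeleton with the following properties.
\begin{itemize}
\item[(S1)] Each gate is a convex $k$-gon. Its flat vertex is $u_i$ if the leg
is true and $v_i$ if it is false.
\item[(S2)] The inner angle of the clause cycle exceeds $\pi$ at all $l_i$ and
$r_i$, at $v_i$ for a true leg, and at $z_i$ for a false leg. It is smaller than
$\pi$ at $z_i$ for a true leg.
\item[(S3)] At the vertex where a pin is attached, one of its two edges borders
an angle larger than $\pi$.
\end{itemize}
By symmetry it is enough to consider a negative clause, at height $\eta$. Put
$p=(\xi_1-1,\eta)$ and $q=(\xi_j+4,\eta)$, and give $l_i,v_i,r_i,z_i$ the
abscissae $\xi_i,\xi_i+1,\xi_i+2,\xi_i+3$. Choose two piecewise linear functions
$g_0,g_1$ on $[\xi_1-1,\xi_j+4]$ that vanish at both ends. The function $g_0$ is
concave and breaks exactly at the $z_i$ of the true legs. Since there is a true
leg, $g_0$ is positive in the interior. The function $g_1$ is convex and breaks
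exactly where (S2) asks for an angle exceeding $\pi$. For small
$\varepsilon>0$ the function $g=\varepsilon g_0+\varepsilon^2g_1$ is positive in
the interior and smaller than $1/2$. Placing the vertices of the cycle on the
graph of $\eta+g$ gives (S2). It also puts $v_i$ on the segment $l_ir_i$ if the
leg is false, and below this segment if the leg is true.

Draw the other path of the gate as the graph of a concave function with values
below $\eta+1$, with $u_i$ at abscissa $\xi_i+1$. Let it break at
$d_{i,1},\dots,d_{i,k-3}$, and let it break at $u_i$ if and only if the leg is
false. This gives (S1). Put $m_i$ vertically below $r_i$, halfway to $pq$. The
link edges from $u_i$ and $z_i$ towards the axis are vertical. Because of the
spacing of the layout there are no crossings. Each pin has to be placed in an
angle larger than $\pi$. Drawing it as a tiny thin triangle close to one side of
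this angle gives (S3).

\step{4}{The Graph is 3-Connected}
Label all legs true. Step~3, the first part of Lemma~\ref{l:draw} and
Lemma~\ref{l:fill} give a convex drawing of $H^+$, and hence of $G$, whether or
not $\varphi$ is satisfiable. Let $Z$ be a set of at most two vertices. All
outer vertices lie on one open face of $H$, so those not in $Z$ belong to one
component of $G-Z$. Any other component $U$ consists of inner vertices. Each of
them is in the convex hull of its neighbors, so the extreme points of $U\cup Z$
belong to $Z$. Then $U\cup Z$ is collinear, which is impossible as the vertices
of $U$ have degree at least three.

\step{5}{From an Assignment to a Representation}
Take a satisfying assignment, label each leg with the value of its literal, and
draw the skeleton as in Step~3. Direct the branch of each true literal towards
its tip, and the branch of each false literal away from its tip. Direct each pin
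cyclically, so that the edge given by (S3) points to the vertex of attachment.

Condition (L1) is clear. We check (L2) at the heads of degree greater than two.
For pins it follows from (S3). A tip has three angles, each smaller than $\pi$,
so any two of them sum to more than $\pi$. On a true leg, the vertex $z_i$ is
entered from outside the clause cycle and $v_i$ is entered from inside. On a
false leg, $u_i$ is entered from outside the gate and $z_i$ is entered from
inside the clause cycle. By (S1) and (S2), in each of these four cases the edge
splits an angle larger than $\pi$ in two. Thus the direction is feasible.

Lemma~\ref{l:draw} now gives a drawing of $H$ in which the closed faces are
convex, and those of length greater than three have exactly $k$ corners. By
Lemma~\ref{l:fill} there is a convex drawing of $H^+$ in which all faces of
length greater than three have exactly $k$ corners. For $k=3$ this is an SLTR of
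$G$. For $k=4,5$ we insert affine images of the dissection and obtain a $k$-gon
representation of $G$.

\step{6}{From a Representation to an Assignment}
Consider a weak $k$-gon representation of $G$. Since $G$ is 3-connected, it has
the same facial cycles as our embedding. For at least one of the two copies of
the formula, the outer face of the representation lies in none of its links and
gates, and in none of the discs that its clause cycles enclose in our embedding.
We show that this copy is satisfiable.

By Lemma~\ref{l:claim} every link claims an end, and no vertex is flat twice.
Hence the three links of a pin claim all three of its vertices. A vertex that
carries a pin is therefore not flat in its gate. But the gate has length $k+1$,
so one of its ends is flat in it. We say that the gate claims this end.

Set a variable to true if and only if the first link of its upper branch claims
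the tip. Then the first link on the branch of a false literal does not claim the
tip, and so it claims its other end. That vertex is not available to the next
member of the branch. By induction, every member of this branch claims the end
that is farther from the tip. In particular, on the leg of a false literal the
link $m_iz_i$ claims $z_i$.

Suppose that all literals of some clause are false, and consider the simple
polygon formed by its cycle. Each $z_i$ is flat in the core of the link
$m_iz_i$, and each $l_i$ and $r_i$ is flat in a core of its pin. All these cores
lie inside the polygon, so its inner angles at these vertices are at least
$\pi$. At $v_i$ the only face outside the polygon is the gate, which is convex.
So the inner angle at $v_i$ is at least $\pi$ as well. Only $p$ and $q$ can have
inner angles smaller than $\pi$, which is impossible. Hence all clauses are
satisfied.
\end{proof}

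\section{An Algorithm with Optimal Running Time}\label{s:alg}

Trying all sets of flat angles takes time $2^{O(n)}$. To do better we turn
Proposition~\ref{p:angles} into a set of local conditions on labels of constant
size.

Let $G$ be a 2-connected plane graph. Its \emph{angle graph} $N$ is the
bipartite plane graph whose nodes are the vertices and the faces of $G$, and
whose edges are the angles. The outer face of $G$ is the \emph{root} of $N$. For
a set $A$ of angles let $N_A$ be the subgraph formed by the edges that are not
in $A$ and their end nodes.

\begin{definition}[Marking]
A \emph{marking} for $A$ is a map $\mu$ from the angles to $\{0,1\}$ such that:
\begin{itemize}
\item[(M1)] $\mu=1$ on the inner angles in $A$, and $\mu=0$ on the outer angles
in $A$;
\item[(M2)] the sum of $\mu$ is $2$ at an inner vertex, $1$ at an outer vertex,
$|f|-2$ at an inner face $f$, and $2$ at the outer face.
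\end{itemize}
A marking orients $N_A$: an edge points to its face if $\mu=0$ and to its vertex
if $\mu=1$.
\end{definition}

\begin{proposition}\label{p:mark}
A set $A$ is realizable if and only if it has a marking for which $N_A$ is
strongly connected.
\end{proposition}

\begin{proof}
Put $\sigma=\theta/\pi$ on the inner angles and $\sigma=\theta/\pi-1$ on the
outer angles. Then $\theta$ is an angle function if and only if $\sigma$
satisfies (M1) and (M2), and $0<\sigma<1$ on $N_A$.

Let $\mu$ be a marking for which $N_A$ is strongly connected. There is a
circulation on $N_A$ with all values in $(0,1)$. Add it to $\mu$ where $\mu=0$
and subtract it where $\mu=1$. The result is a function $\sigma$ as above, so
$A$ is realizable by Proposition~\ref{p:angles}.

Conversely, take a convex drawing that realizes $A$, and its function $\sigma$.
The incidence matrix of a bipartite graph is totally unimodular, so there is
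also a marking $\mu$. Then $|\sigma-\mu|$ is a positive circulation on $N_A$,
and each component of $N_A$ is strongly connected. Suppose that a component
misses the root. Let $v$ be an extreme point of the convex hull of the faces in
this component. It is a corner of one of them, so all non-flat angles at $v$
belong to faces of the component. At most one angle at $v$ is flat, so the
non-flat angles sum to at least $\pi$. This is impossible at an extreme point.
Hence $N_A$ is connected.
\end{proof}

The Exponential Time Hypothesis (ETH) implies that 3-\textsc{Sat} with $m$
clauses cannot be solved in time $2^{o(m)}$, see~\cite{IPZ}.

\begin{theorem}\label{t:time}
Let $k\in\{3,4,5\}$. For a plane graph or a 3-connected planar graph with $n$
vertices, the existence of a $k$-gon representation, or of a weak one, can be
decided in time $2^{O(\sqrt n)}$. The corners of the outer face may be
prescribed. Unless ETH fails, none of the problems of Theorem~\ref{t:main} can
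be solved in time $2^{o(\sqrt n)}$.
\end{theorem}

\begin{proof}
The reductions in~\cite{L,KR,BK} turn a 3-\textsc{Sat} formula with $m$ clauses
into a planar monotone rectilinear instance with $O(m^2)$ variables and clauses.
Our graph $G$ then has $O(m^2)$ vertices, which gives the lower bound.

For the upper bound we may assume that $G$ is plane, since for a 3-connected
graph we can try each face as the outer face. If $G$ is not 2-connected, it has
no convex drawing. Otherwise we look for a set $A$ that gives each face a
permitted number of corners, for a marking, and for two spanning trees of $N$.
We require that every node of $N_A$ other than the root has both its parent
edges in $N_A$, directed towards the parent in the first tree and away from the
parent in the second. Such trees exist if and only if $N_A$ is strongly
connected. Here we use that all faces are nodes of $N_A$, so that the remaining
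nodes of $N$ can be attached as leaves.

We encode each tree by Temperley's bijection, see~\cite{KPW}. Fix a face of $N$
incident to the root and call it the root face. Assign each edge of $N$ to an
incident node or face of $N$, so that the root and the root face receive no edge
and every other node and face receives exactly one. A spanning tree gives such
an assignment: take the parent edges in the tree and in the complementary dual
tree. Conversely, in any such assignment the edges received by the nodes are the
parent edges of a spanning tree. Otherwise they contain a cycle that avoids the
root. Strictly on the side of this cycle that does not contain the root, the
edges would be in bijection with the nodes and faces. By Euler's formula there
is one edge too few.

A solution is now described by a label of constant size on each edge of $N$. The
label records membership in $A$, the value of $\mu$, and the two assignments.
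Each requirement concerns the edges around one node or one face of $N$. It can
be checked by a finite automaton that reads their labels in cyclic order,
because all the counts are bounded; at an inner face of $G$, condition (M2) asks
for exactly two zeros. Prescribed outer corners just restrict single labels. Add
the states of these automata to the labels. Then every constraint involves only
one edge, or two edges that are consecutive around a node or a face.

We have obtained a constraint satisfaction problem with a domain of constant
size and with unary and binary constraints. Its constraint graph is a subgraph
of the medial graph of $N$, so it is planar and has $O(n)$ vertices. Following
Lipton and Tarjan~\cite{LT}, we try all labelings of a balanced separator of
size $O(\sqrt n)$ and recurse on the parts. This takes time $2^{O(\sqrt n)}$.
\end{proof}

\section{Conclusion and Open Problems}

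We have determined, for every $k$, the complexity of drawing a 3-connected
planar graph with convex faces that have exactly or at most $k$ corners. For
SLTRs the result explains the shape of the characterizations in~\cite{AF,AF2},
which ask for the existence of a suitable combinatorial structure. Unless
$\mathrm{NP}=\mathrm{coNP}$, they cannot be complemented by a characterization
through obstructions of polynomial size that can be verified in polynomial time.

The graphs in our reduction have many vertices of degree three, and we made no
attempt to minimize their maximum degree. Is the recognition of graphs with an
SLTR still hard for 4-connected graphs, or for graphs of maximum degree four?
The same can be asked for graphs with $2n-3$ edges, where every vertex other
than the three outer corners has to be flat.

\end{document}
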